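\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Spectral multipliers for Grushin type operators]
{A short proof of the Chen--Sikora multiplier theorem for Grushin type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the spectral multiplier and Bochner--Riesz theorems of Chen and Sikora for the operator $-\Delta_{x'}-(\sum_j|x'_j|)\Delta_{x''}$. The weighted Plancherel estimate is deduced from Bessel's inequality. No eigenfunction asymptotics, eigenvalue gaps or separation of variables are needed.
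\end{abstract}

\maketitle

\section{Introduction}

On $X=\R^{d_1}\times\R^{d_2}$, with points $x=(x',x'')$ and Lebesgue measure, consider the Grushin type operator
\[
L=-\Delta_{x'}-V(x')\Delta_{x''},\qquad V(x')=\sum_{j=1}^{d_1}|x'_j|.
\]
It is non-negative and essentially self-adjoint on $C_c^\infty(X)$, and we write $L$ for its closure too. A bounded Borel function $F$ gives a bounded operator $F(L)$ on $L^2(X)$, and one asks how smooth $F$ must be for $F(L)$ to be bounded on $L^p(X)$. Chen and Sikora \cite{ChS} found a condition which is optimal when $d_1\ge d_2/2$. The purpose of this note is to give a simpler proof of their result.

Multiplier theorems governed by the topological rather than the homogeneous dimension go back to Hebisch \cite{Heb} and to M\"uller and Stein \cite{MS}. For Grushin operators, the coefficient $|x'|^2$ was treated by Martini and Sikora \cite{MaS} and by Martini and M\"uller \cite{MM}. Dall'Ara and Martini later covered perturbations of $\sum_j|x_j'|^\sigma$ with $\sigma>1$ in \cite{DM}, and a large class of coefficients with $d_1=d_2=1$ in \cite{DM1,DM2}. All these results on Grushin operators rest on the fine spectral theory of one-dimensional Schr\"odinger operators. In \cite{ChS}, for instance, one separates variables, inserts bounds for the Airy function and for the gaps between eigenvalues, and compares the resulting $d_1$-fold sum with an integral having singularities at the turning points.

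We now state the two theorems of \cite{ChS}. Fix a non-zero $\eta\in C_c^\infty(0,\infty)$, let $W_2^s$ be the $L^2$ Sobolev space of order $s$ on $\R$, and put
\[
D=\max\{d_1+d_2,\,3d_2/2\}.
\]

\begin{theorem}\label{thm1}
Let $s>D/2$, and let $F\colon\R\to\C$ be a Borel function for which $\|F\|_{(s)}=\sup_{t>0}\|\eta\,F(t\,\cdot)\|_{W_2^s}$ is finite. Then
\[
\|F(L)\|_{L^1\to L^{1,\infty}}\le C\|F\|_{(s)},\qquad
\|F(L)\|_{L^p\to L^p}\le C_p\|F\|_{(s)}\quad(1<p<\infty).
\]
\end{theorem}

\begin{theorem}\label{thm2}
If $\kappa>(D-1)/2$ and $1\le p\le\infty$, then
\[
\sup_{t\ge0}\|(1-tL)_+^\kappa\|_{L^p\to L^p}<\infty .
\]
\end{theorem}

As in \cite{MaS,ChS}, we derive both theorems from a weighted Plancherel estimate. The difficulty in that estimate is a sum of squares of eigenfunctions of $-\Delta+V$ in which each eigenfunction is dilated by a different factor, so that orthogonality in $L^2(\R^{d_1})$ is lost. Our observation is that the dilated functions are orthogonal in $L^2(\R^{d_1},V\,du)$. We write their values at a point as integrals against fixed functions, using the fundamental solution of $\Delta+1$, and Bessel's inequality then bounds the sum. This is Lemma~\ref{key} below. Its closest predecessors are \cite[Lemma 3.4]{ChS}, \cite[Proposition 5.8]{DM} and \cite[Theorem 2.2]{DM2}. The last of these has the same form as our lemma when $d_1=1$, and is proved by estimating each term near its turning points.

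The tools themselves are classical. Orthogonality with respect to the potential is the basic property of Sturmian functions \cite{Rot}, and it is closely related to spectral averaging \cite{SW}. Our use of the Helmholtz equation is in the spirit of \cite{AH}. The decomposition in Section~\ref{sec4} is the finite propagation speed method of \cite{CGT,CoS}. What appears to be new is the proof of Lemma~\ref{key}.

Section~\ref{sec2} states the two general results that we quote; neither involves the number $D$. Apart from these we use only textbook facts. The weighted Plancherel estimate is proved in Section~\ref{sec3}, and the theorems in Section~\ref{sec4}.

\section{Notation and preliminaries}\label{sec2}

We write $K_T$ for the integral kernel of an operator $T$, and put $Q=d_1+3d_2/2$. Thus $D=Q-\min\{d_1,d_2/2\}$. Let $\rho$ be the control distance of $L$ and let $B(y,t)$ be its closed balls. The following facts are due to Robinson and Sikora \cite{RS}; see in particular Proposition~5.1 and Corollary~6.6 there.

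\begin{proposition}\label{geom}
Lebesgue measure is doubling for $\rho$, and for some $C,c>0$ and all $t>0$,
\[
|K_{e^{-tL}}(x,y)|\le C|B(y,t^{1/2})|^{-1}e^{-c\rho(x,y)^2/t},
\]
\begin{equation}\label{ball}
B(y,t)\subseteq\{x\colon |x'-y'|\le Ct,\ |x''-y''|\le Ct(t+|y'|)^{1/2}\}.
\end{equation}
Moreover, the kernel of $\cos(t\sqrt L)$ is supported in $\{\rho(x,y)\le t\}$.
\end{proposition}

The Calder\'on--Zygmund part of the argument is standard \cite{DMc,DOS}. We quote it in the form given in \cite[Theorem 2.1]{DM1}, which holds for any non-negative self-adjoint operator with Gaussian heat kernel bounds on a doubling metric measure space.

\begin{proposition}\label{CZ}
Let $s_0\ge1/2$. Assume that
\begin{equation}\label{L1}
\sup_{t>0}\|F(tL)\|_{L^1\to L^1}\le C_s\|F\|_{W_2^s}
\end{equation}
for all $s>s_0$ and all continuous $F$ supported in $[1/4,1]$. Then the following hold for every $s>s_0$.

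{\rm (i)} The estimates of Theorem~\ref{thm1} are valid for all $F$ which are continuous on $(0,\infty)$ and vanish at $0$.

{\rm (ii)} If $F$ is continuous and supported in $[-1,1]$, and $1\le p\le\infty$, then $\sup_{t>0}\|F(tL)\|_{L^p\to L^p}\le C\|F\|_{W_2^s}$.
\end{proposition}

Let $A=-\Delta+V$ on $L^2(\R^{d_1})$. We denote points of $\R^{d_1}$ by $u,v,z$, and note that $|u|\le V(u)\le\sqrt{d_1}\,|u|$. Since $V$ tends to infinity, $A$ has a real orthonormal basis of exponentially decaying eigenfunctions $h_n$, with eigenvalues $0<\lambda_1\le\lambda_2\le\dots$ tending to infinity \cite[Section XIII.14]{ReS}. Since $V$ is Lipschitz, interior elliptic estimates show that $h_n\in C^2$ and that its derivatives up to order two decay exponentially too. By diagonalising the form $\int Vfg$ on each eigenspace we arrange that
\begin{equation}\label{diag}
\int Vh_nh_m=0\qquad\text{if $n\ne m$ and $\lambda_n=\lambda_m$.}
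\end{equation}

The Fourier transform in $x''$ turns $L$ into the family $L_\xi=-\Delta+|\xi|^2V$, $\xi\in\R^{d_2}$. If $b=|\xi|^{2/3}$, then the functions $b^{d_1/2}h_n(b\,\cdot)$ form an orthonormal basis of eigenfunctions of $L_\xi$, with eigenvalues $b^2\lambda_n$. Hence, for bounded Borel $G$ with compact support,
\begin{equation}\label{kernel}
K_{G(\sqrt L)}(x,y)=\int_{\R^{d_2}}b^{d_1}\sum_nG(b\lambda_n^{1/2})\,h_n(bx')\,h_n(by')\,e^{i\xi\cdot(x''-y'')}\,\frac{d\xi}{(2\pi)^{d_2}}.
\end{equation}
For almost every $\xi$, none of the numbers $b^2\lambda_n$ lies in a given null set. So $F(L)$ does not change when $F$ is altered on a null set.

We also need the following inequality. It corresponds to \cite[Proposition 2.2]{ChS}, and we prove it directly.

\begin{proposition}\label{moment}
Let $\gamma\ge0$. Then $\|\,|u|^\gamma f\|_2\le C_\gamma\|A^\gamma f\|_2$ for every finite linear combination $f$ of the $h_n$.
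\end{proposition}

\begin{proof}
Let $w=1+|u|$, let $k\ge1$ be an integer and put $\omega=w^{k-1/2}$, so that $|\nabla\omega|\le kw^{k-1}$. Integration by parts gives
\begin{align*}
\operatorname{Re}\langle(A+1)f,\omega^2f\rangle
&=\|\nabla(\omega f)\|_2^2+\int\big((1+V)\omega^2-|\nabla\omega|^2\big)|f|^2\\
&\ge\|w^kf\|_2^2-k^2\|w^{k-1}f\|_2^2 .
\end{align*}
The left side is at most $\|w^{k-1}(A+1)f\|_2\|w^kf\|_2$, and $w\ge1$. Therefore
\[
\|w^kf\|_2\le\|w^{k-1}(A+1)f\|_2+k^2\|w^{k-1}f\|_2 .
\]
As $A\ge\lambda_1>0$, induction yields $\|w^kf\|_2\le C_k\|A^kf\|_2$. The functions $f$ form a core for $A^k$, so the L\"owner--Heinz inequality gives $\|w^\gamma f\|_2\le C_\gamma\|A^\gamma f\|_2$ for $0\le\gamma\le k$.
\end{proof}

\section{Crucial estimates}\label{sec3}

We dilate each eigenfunction so that its energy becomes $1$. Put
\[
\psi_n(u)=\lambda_n^{-d_1/4}h_n(\lambda_n^{-1/2}u),\qquad\tau_n=\lambda_n^{-3/2}.
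\]
Then $\|\psi_n\|_2=1$, the numbers $\tau_n$ decrease to $0$, and
\begin{equation}\label{sturm}
(\Delta+1)\psi_n=\tau_nV\psi_n .
\end{equation}

\begin{lemma}\label{bessel}
If $|f|^2/V$ is integrable on $\R^{d_1}$, then
\[
\sum_n\tau_n\Big|\int\psi_nf\Big|^2\le\int\frac{|f|^2}{V}.
\]
\end{lemma}

\begin{proof}
Since $\Delta+1$ is symmetric, \eqref{sturm} gives $(\tau_n-\tau_m)\int V\psi_n\psi_m=0$. Together with \eqref{diag}, this shows that the functions $(\tau_nV)^{1/2}\psi_n$ are pairwise orthogonal in $L^2$. Their norms are at most $1$, because $\tau_n\int V\psi_n^2=1-\|\nabla\psi_n\|_2^2$. Now apply Bessel's inequality to $V^{-1/2}f$.
\end{proof}

Let $\Gamma$ be the outgoing fundamental solution of $\Delta+1$ on $\R^{d_1}$, namely $\Gamma(z)=-\frac i4(2\pi|z|)^{1-d_1/2}H^{(1)}_{d_1/2-1}(|z|)$. We use only that $\Gamma$ is locally integrable, is smooth away from $0$, and satisfies, for each $\ell>0$,
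\begin{equation}\label{Gamma}
|\Gamma(z)|+|\nabla\Gamma(z)|\le C_\ell\,|z|^{(1-d_1)/2}\qquad(|z|\ge\ell);
\end{equation}
see \cite[\S7.2]{Wat}. The next lemma is the main step of the proof.

\begin{lemma}\label{key}
There is a constant $C$ such that, for all $T>0$ and $u\in\R^{d_1}$,
\[
\sum_{n\colon T\le\tau_n<2T}\psi_n(u)^2\le C\min\{1,e^{2/T-|u|}\}.
\]
\end{lemma}

\begin{proof}
Denote the left side by $S(u)^2$, with $S\ge0$. All sums below are over the same finite set of indices. We may assume that $T\le\tau_1$, since otherwise this set is empty. Let $M=S(v)$ be the maximum of $S$ on the ball $|u|\le2/T$. All constants will be independent of $T$ and $v$.

\smallskip\noindent\emph{Step 1: the maximum principle.}
For $|u|>2/T$ we have $\tau_nV\ge2$, so by \eqref{sturm}
\[
\Delta(S^2)=2\sum\big(|\nabla\psi_n|^2+(\tau_nV-1)\psi_n^2\big)\ge S^2 .
\]
Also $\Delta e^{-|u|}\le e^{-|u|}$ there. Thus $W=S^2-M^2e^{2/T-|u|}$ satisfies $\Delta W\ge W$ in this region, and cannot have a positive local maximum in it. Since $W\le0$ on the boundary and $W\to0$ at infinity, we get $W\le0$. Consequently
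\[
S(u)^2\le M^2\min\{1,e^{2/T-|u|}\}\qquad(u\in\R^{d_1}),
\]
and it remains to show that $M\le C$.

\smallskip\noindent\emph{Step 2: choice of a radius.}
We claim that there is $r\ge r_0=\min\{1/8,4\tau_1^{-1/2}\}$ such that
\begin{equation}\label{radius}
TV(u)\le\frac Cr\ \text{ if }|u-v|\le2r,\qquad
TV(u)\ge\frac1{8r}\ \text{ if }r\le|u-v|\le2r .
\end{equation}
If $|v|\ge T^{-1/2}$, take $r=(4T|v|)^{-1}$. Then $1/8\le r\le|v|/4$, and $1/8\le rT|u|\le3/8$ whenever $|u-v|\le2r$. If $|v|<T^{-1/2}$, take $r=4T^{-1/2}$. Then $rT|u|\le36$ for $|u-v|\le2r$, and $rT|u|\ge12$ for $|u-v|\ge r$.

\smallskip\noindent\emph{Step 3: Bessel's inequality.}
Fix a smooth function $\chi\colon\R^{d_1}\to[0,1]$ with $\chi(z)=1$ for $|z|\le1$ and $\chi(z)=0$ for $|z|\ge2$. Put $g(u)=\chi((u-v)/r)\,\Gamma(u-v)$. Then
\[
(\Delta+1)g=\delta_v+f,
\]
where $\delta_v$ is the Dirac mass at $v$ and $f$ consists of the terms containing derivatives of $\chi$. So $f$ is supported in $r\le|u-v|\le2r$. By \eqref{Gamma} and $r\ge r_0$ we have $|f|\le Cr^{-1}r^{(1-d_1)/2}$, whence $\|f\|_2^2\le C/r$.

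Split $g=g_0+g_1$, where $g_0$ is the restriction of $g$ to $|u-v|<\ell$ and $\ell>0$ is to be chosen. Testing the last equation against $\psi_n$ and using \eqref{sturm}, we obtain
\[
\psi_n(v)=\tau_n\int\psi_nVg_0+\tau_n\int\psi_nVg_1-\int\psi_nf .
\]
The Euclidean norm of the vector $(\psi_n(v))_n$ is $M$. We estimate the norms of the three vectors on the right. By Minkowski's inequality, \eqref{radius} and $S\le M$, the first norm is at most
\[
2T\int S\,V|g_0|\le\frac{CM}{r_0}\int_{|z|<\ell}|\Gamma(z)|\,dz .
\]
Fix $\ell$, independently of $T$ and $v$, so that this is at most $M/2$. By Lemma~\ref{bessel}, \eqref{radius} and \eqref{Gamma}, the squares of the other two norms are at most
\[
2T\int V|g_1|^2\le\frac Cr\int_{|z|\le2r}|z|^{1-d_1}\,dz\le C
\qquad\text{and}\qquad
\int\frac{|f|^2}{TV}\le8r\|f\|_2^2\le C .
\]
Hence $M\le M/2+C$, and the lemma follows.
\end{proof}

\begin{coro}\label{sum}
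For every $a>0$ and all $u\in\R^{d_1}$,
\[
\sum_n\tau_n^a\,\psi_n(u)^2\le C_a(1+|u|)^{-a}.
\]
\end{coro}

\begin{proof}
Multiply the bound of Lemma~\ref{key} by $(2T)^a$ and sum over $T=2^{-k}\tau_1$, $k\ge0$. The terms with $T|u|\le4$ contribute at most $C_a\min\{1,|u|^{-a}\}$. In the other terms $2/T<|u|/2$, so they contribute at most $C_ae^{-|u|/2}$.
\end{proof}

With $a=2\varepsilon$, this recovers \cite[Lemma 3.4]{ChS}. The weighted Plancherel estimate now follows by a change of variables, as in \cite{MaS,ChS}.

\begin{proposition}\label{planch}
Let $0\le\gamma<d_2/4$ and $\varepsilon=d_2/4-\gamma$. Then, for almost all $y\in X$,
\[
\int_X|x'|^{2\gamma}|K_{G(\sqrt L)}(x,y)|^2\,dx\le C_\gamma(1+|y'|)^{-2\varepsilon}\int_0^\infty|G(\theta)|^2(1+\theta)^Q\,d\theta
\]
for every bounded Borel function $G$ for which the right side is finite.
\end{proposition}

\begin{proof}
Suppose first that $G$ has compact support, and call the left side $I$. Apply to \eqref{kernel} Plancherel's theorem in $x''$, and then Proposition~\ref{moment} in the variable $u=bx'$. In polar coordinates $d\xi$ becomes a multiple of $b^{3d_2/2}\,db/b$, so
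\[
I\le C\sum_n\lambda_n^{2\gamma}\int_0^\infty b^{Q-2\gamma}\,|G(b\lambda_n^{1/2})|^2\,h_n(by')^2\,\frac{db}b .
\]
Substitute $\theta=b\lambda_n^{1/2}$, so that $h_n(by')^2=\lambda_n^{d_1/2}\psi_n(\theta y')^2$. The total exponent of $\lambda_n$ is then $3\gamma-Q/2+d_1/2=-3\varepsilon$, and $Q-2\gamma=d_1+d_2+2\varepsilon$. By Corollary~\ref{sum},
\begin{align*}
I&\le C\int_0^\infty|G(\theta)|^2\,\theta^{d_1+d_2+2\varepsilon}\sum_n\tau_n^{2\varepsilon}\psi_n(\theta y')^2\,\frac{d\theta}\theta\\
&\le C\int_0^\infty|G(\theta)|^2\,\theta^{d_1+d_2-1}\Big(\frac\theta{1+\theta|y'|}\Big)^{2\varepsilon}d\theta .
\end{align*}
This proves the estimate, because $\theta/(1+\theta|y'|)\le(1+\theta)/(1+|y'|)$ and $d_1+d_2-1+2\varepsilon\le Q$.

For general $G$, truncate to $[0,N]$ and let $N\to\infty$. The operators converge strongly, and by the case $\gamma=0$ their kernels converge in $L^2(dx)$, uniformly in $y$. Fatou's lemma completes the proof.
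\end{proof}

\section{The multiplier theorems}\label{sec4}

\begin{proposition}\label{L1prop}
Let $s>D/2$ and let $F\in W_2^s$ be supported in $[1/4,1]$. Then
\[
\esssup_{y\in X}\|K_{F(L)}(\cdot,y)\|_1\le C_s\|F\|_{W_2^s}.
\]
\end{proposition}

\begin{proof}
Since $D/2=Q/2-\min\{d_1/2,d_2/4\}$, we can choose $\gamma$ with $0\le\gamma<\min\{d_1/2,d_2/4\}$ and $s>Q/2-\gamma$. Put $\varepsilon=d_2/4-\gamma$.

Let $\phi$ be a Schwartz function whose Fourier transform is even, non-negative, non-zero and supported in $[-1,1]$. Then $\phi$ is even and is positive on $[-1,1]$. Hence $F(\theta^2)=\phi(\theta)G(\theta)$, where $G$ is even, is supported in $1/2\le|\theta|\le1$, and satisfies $\|G\|_{W_2^s}\le C\|F\|_{W_2^s}$. Write $G=\sum_{j\ge0}G_j$, where $\widehat G_0$ is the restriction of $\widehat G$ to $[-1,1]$ and, for $j\ge1$, $\widehat G_j$ is its restriction to $\{2^{j-1}<|\cdot|\le2^j\}$. The series converges uniformly, as $s>1/2$, and
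\[
F(L)=\sum_{j\ge0}(\phi G_j)(\sqrt L),\qquad\|G_j\|_2\le C2^{-js}\|F\|_{W_2^s}.
\]

Let $K_j$ be the kernel of the $j$-th term, and put $t=2^{j+1}$. The function $\phi G_j$ is even, and its Fourier transform is integrable and supported in $[-t,t]$. By Fourier inversion and the last assertion of Proposition~\ref{geom}, $K_j(\cdot,y)$ is supported in $B(y,t)$. Since $\phi$ decays rapidly, Proposition~\ref{planch} gives
\[
\int_X|x'|^{2\gamma}|K_j(x,y)|^2\,dx\le C(1+|y'|)^{-2\varepsilon}\|G_j\|_2^2 .
\]

Next, the integral of $|x'|^{-2\gamma}$ over $|x'-y'|\le Ct$ is at most a constant times $t^{d_1}(t+|y'|)^{-2\gamma}$. Indeed, if $|y'|\ge2Ct$ then $|x'|\ge|y'|/2$ on this ball; otherwise the ball lies in $|x'|\le3Ct$, and $2\gamma<d_1$. So \eqref{ball} implies
\[
\int_{B(y,t)}|x'|^{-2\gamma}\,dx\le Ct^{d_1+d_2}(t+|y'|)^{2\varepsilon}\le Ct^{Q-2\gamma}(1+|y'|)^{2\varepsilon}.
\]
By the Cauchy--Schwarz inequality,
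\[
\|K_j(\cdot,y)\|_1\le Ct^{Q/2-\gamma}\|G_j\|_2\le C2^{-j(s-Q/2+\gamma)}\|F\|_{W_2^s},
\]
and we may sum over $j$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm1} and \ref{thm2}]
The dilations $(x',x'')\mapsto(Rx',R^{3/2}x'')$ conjugate $L$ to $R^2L$, so $\|F(tL)\|_{L^1\to L^1}$ does not depend on $t>0$. Thus Proposition~\ref{L1prop} yields \eqref{L1} for all $s>D/2$, and Proposition~\ref{CZ} applies with $s_0=D/2\ge1$.

If $\|F\|_{(s)}<\infty$, then after a change on a null set, which does not affect $F(L)$, the function $F$ is continuous on $(0,\infty)$ and vanishes at $0$. Theorem~\ref{thm1} therefore follows from part (i).

For Theorem~\ref{thm2}, choose $s$ with $D/2<s<\kappa+1/2$, and a smooth function $\zeta$ equal to $1$ on $[0,\infty)$ and to $0$ on $(-\infty,-1]$. The function $F(\lambda)=\zeta(\lambda)(1-\lambda)_+^\kappa$ belongs to $W_2^s$ and is supported in $[-1,1]$, and $F(tL)=(1-tL)_+^\kappa$. Part (ii) gives the bound for $t>0$, and the case $t=0$ is trivial.
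\end{proof}

\section{Final remarks}\label{sec5}

When $d_1\ge d_2/2$ the threshold $D/2$ cannot be lowered; see \cite[Section 5]{ChS}. We make no claim about its optimality when $d_1<d_2/2$.

The proof never uses that $V$ is a sum of functions of one variable, and the degree of $V$ affects only the exponents. Let $V$ be any locally H\"older continuous function which is homogeneous of degree $\sigma>0$ and satisfies $V(u)\ge c|u|^\sigma$ with $c>0$. Then the same steps prove both theorems with
\[
D=\max\{d_1+d_2,\,(1+\sigma/2)d_2\},
\]
after the following substitutions.
\begin{itemize}
\item Take $Q=d_1+(1+\sigma/2)d_2$, $b=|\xi|^{2/(2+\sigma)}$ and $\tau_n=\lambda_n^{-1-\sigma/2}$. The dilations become $(Rx',R^{1+\sigma/2}x'')$, and the exponent $1/2$ in \eqref{ball} becomes $\sigma/2$, again by \cite{RS}.
\item In Proposition~\ref{moment} take $w=(1+|u|)^\sigma$ and use $|\nabla\omega|^2\le Cw^{2k-1}$. This gives $\|\,|u|^\gamma f\|_2\le C\|A^{\gamma/\sigma}f\|_2$.
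\item In Lemma~\ref{key} replace $2/T$ by $(2/(cT))^{1/\sigma}$. Take $r=(4T|v|^\sigma)^{-1}$ if $T|v|^{1+\sigma}\ge1$, and $r=4T^{-1/(1+\sigma)}$ otherwise; then \eqref{radius} holds with other constants. The bound in Corollary~\ref{sum} becomes $C_a(1+|u|)^{-\sigma a}$.
\item In Propositions~\ref{planch} and \ref{L1prop} replace $d_2/4$ by $\sigma d_2/4$, and apply the corollary with $a=2\varepsilon/\sigma$.
\end{itemize}
This includes $\sum_j|x'_j|^\sigma$ for every $\sigma>0$, about which Chen and Sikora asked. For $\sigma>1$ that case was settled in \cite{DM}, with the same $D$. It also includes $|x'|^\sigma$, for which the variables do not separate in general.

\end{document}
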